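# Co-admissible bimodules and reconstruction theorems for D-cap on rigid spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the bimodules over the algebras of infinite order differential operators on two smooth affinoid spaces which are co-admissible on both sides. They all come from integrable connections on finite étale correspondences. We deduce that a smooth affinoid is determined by its category of co-admissible D-cap modules, and by the derived Morita class of its algebra of operators, and we compute the derived Picard group. We also prove reconstruction theorems for skew group algebras and for a class of Stein spaces containing the Drinfeld coverings. The main tool is a Cayley–Hamilton theorem for endomorphisms of co-admissible modules.

**Contents.** 1. Introduction. 2. Background: Co-admissible modules and bimodules. 3. A Cayley–Hamilton theorem. 4. Classification of co-admissible bimodules. 5. Reconstruction theorems.

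## 1. Introduction

Let $K$ be a complete discretely valued extension of $\mathbb Q_p$, and let $X$ be a smooth rigid analytic space over $K$. Ardakov and Wadsley [AW1] attach to $X$ a sheaf of infinite order differential operators, known as D-cap. We denote it by $\mathcal D_X$ and its global sections by $\mathcal D(X)$. Our goal is to find out how much of $X$ is remembered by the module theory of $\mathcal D(X)$.

Peña Vázquez [PV1], [PV2] has shown that the Hochschild cohomology of $\mathcal D_X$ is the de Rham cohomology of $X$. This suggests that little is remembered. For instance, $\operatorname{HH}^2$ vanishes on every Stein curve, although such curves have moduli. Over $\mathbb C$ the suggestion is correct: the analytic Riemann–Hilbert correspondence [Sc] identifies the analogous category of modules on a complex manifold with a category of sheaves on the underlying topological space. In algebraic geometry, Orlov conjectured instead that a smooth variety is determined by its derived category of coherent D-modules, and Arinkin proved that this category distinguishes abelian varieties (see [Fa]).

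Hochschild cohomology and Morita theory both concern bimodules. The theory in [PV1] is built on bimodules which are co-admissible on both sides, and it treats those supported on the diagonal. We describe all of them, for any pair of smooth affinoids.

**Definition.** An *étale correspondence* between $X$ and $Y$ is a pair of finite étale maps $f:Z\to X$ and $g:Z\to Y$ such that $Z$ is the normalization of its image in $X\times Y$. For an integrable connection $V$ on $Z$, we let
$$P(Z,V):=\Gamma(Z,V\otimes_{\mathcal O_Z}\mathcal D_Z)$$
be the $(\mathcal D(X),\mathcal D(Y))$-bimodule of infinite order operators $\mathcal O_Z\to V$.

**Theorem A.** *Let $X$ and $Y$ be connected smooth affinoid spaces. The functors $P(Z,-)$ induce an equivalence*
$$\bigoplus_Z\operatorname{Conn}(Z)\xrightarrow{\ \sim\ }\{\text{co-admissible }(\mathcal D(X),\mathcal D(Y))\text{-bimodules}\},$$
*where $Z$ runs over the isomorphism classes of connected étale correspondences.*

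*Proof.* This is Theorem 4.3.4. ∎

In particular, a non-zero co-admissible bimodule exists if and only if $X$ and $Y$ have a common finite étale cover. Moreover, the co-admissible diagonal bimodules of [PV1] are exactly the integrable connections (Corollary 4.3.5). The main application is an affinoid version of Orlov's conjecture which also describes the equivalences.

**Theorem B.** *For connected smooth affinoid spaces $X$ and $Y$, the following are equivalent:*

(i) *$X\cong Y$.*

(ii) *The categories of co-admissible modules over $\mathcal D_X$ and $\mathcal D_Y$ are equivalent.*

(iii) *The abstract $K$-algebras $\mathcal D(X)$ and $\mathcal D(Y)$ have equivalent derived categories.*

*Every equivalence in (ii) is the pullback along an isomorphism followed by the tensor product with a line bundle with integrable connection. The derived Picard group is*
$$\operatorname{DPic}(\mathcal D(X))\cong\mathbb Z\times\big(\operatorname{Pic}^\nabla(X)\rtimes\operatorname{Aut}(X)\big).$$

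*Proof.* This follows from Theorem 5.1.2. ∎

The deformation theory begun in [PV1] is aimed at skew group algebras and at Stein spaces. We obtain a reconstruction theorem in each setting.

**Theorem C.** (i) *Let finite groups $G$ and $H$ act faithfully on connected smooth affinoids $X$ and $Y$. Then $G\ltimes\mathcal D(X)$ and $H\ltimes\mathcal D(Y)$ are Morita equivalent if and only if the orbifolds $[X/G]$ and $[Y/H]$ are isomorphic.*

(ii) *Let $X$ and $Y$ be connected smooth quasi-Stein spaces, each with a generically étale map to a split torus. If $\mathcal D(X)$ and $\mathcal D(Y)$ are topologically Morita equivalent, then $X\cong Y$.*

*Proof.* Item (i) is Theorem 5.2.1, and (ii) is Theorem 5.3.2. ∎

Item (ii) applies to Drinfeld's symmetric spaces and their connected finite étale covers. It also applies to the curves $\mathbb P^1\setminus\{0,1,\lambda,\infty\}$. Their algebras have $\operatorname{HH}^2=\operatorname{HH}^3=0$, yet arbitrarily small changes of $\lambda$ change the topological Morita class. Some hypothesis is needed for equivalences to be geometric, since the Fourier transform is an automorphism of $\mathcal D(\mathbb A^{1,\mathrm{an}})$.

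The difficulty in all these results is that a bimodule need not contain any element of finite order, so there is no good filtration to work with. We use the following theorem instead.

**Theorem D.** *Let $M$ be a torsion-free co-admissible module on a connected smooth affinoid $X$, and let $u$ be a power-bounded endomorphism of $M$. There is a monic polynomial $\chi\in\mathcal O(X)^\circ[t]$ such that $\chi(u)$ is quasi-nilpotent on $M$.*

*Proof.* This is Theorem 3.3.1. ∎

On a polydisc, the algebra $\mathcal D(X)$ has no non-zero trace. However, the unit ball of its $n$-th Banach completion is commutative modulo $\pi^n$, where $\pi$ is a uniformizer. So $u$ has a trace modulo $\pi^n$, which is a function on the cotangent disc bundle of radius $|\pi|^{-n}$. These traces are compatible and uniformly bounded. As in Liouville's theorem, they must then be constant along the fibres, and they converge to a function on $X$.

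### Future and related work

The closest earlier work is that of Cannings and Holland [CH]. They relate bimodules over rings of algebraic differential operators on affine curves to étale covers, and compute the Picard groups of these rings (see also [BW]). Theorem D is in the spirit of the Sato–Kashiwara determinant [SK] for operators of finite order. Lemma 3.1.3 is the computation underlying Kashiwara's equivalence, as adapted to D-cap in [AW2]. Proposition 2.2.3 adapts the standard argument for Noetherian bimodules over simple rings.

We do not treat proper spaces or non-discretely valued fields. For Stein spaces we consider only invertible bimodules.

### Structure of the paper

Chapter 2 collects basic facts and shows that co-admissible bimodules are torsion-free. Chapter 3 proves Theorem D. Chapter 4 uses it to attach a finite correspondence to a bimodule, and then proves Theorem A. Chapter 5 contains Theorems B and C.

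### Notation and conventions

We write $K^\circ$ for the valuation ring of $K$, $k$ for its residue field, and $A^\circ$ for the power-bounded elements of an affinoid algebra $A$. All homomorphisms, bimodules and functors are $K$-linear. Modules are left modules unless stated otherwise, and the mirror statements for right modules are used freely. An integrable connection is a vector bundle with an integrable connection. These form the category $\operatorname{Conn}(X)$, and $\operatorname{Pic}^\nabla(X)$ is the group of isomorphism classes of those of rank one. Radii $\varepsilon$ lie in $|K^\times|$.

## 2. Background: Co-admissible modules and bimodules

In this chapter we recall the results we need on $\mathcal D(X)$, and prove some elementary facts about torsion and continuity. Until Section 5.3, $X=\operatorname{Sp}A$ and $Y=\operatorname{Sp}B$ are connected smooth affinoids. We put $R=\mathcal D(X)$, $S=\mathcal D(Y)$ and $d=\dim X$.

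### 2.1. Co-admissible modules

Choose an affine formal model $\mathcal A\subset A$ and a Lie lattice $\mathcal L\subset\mathcal T(X)$. Let $D_n^\circ$ be the $\pi$-adic completion of the ring of operators generated by $\mathcal A$ and $\pi^n\mathcal L$, and let $D_n=D_n^\circ[1/\pi]$. Then $R=\varprojlim D_n$. For an $R$-module $M$ we write $M_n=D_n\otimes_RM$. We use the following results.

**(F1)** ([AW1], [Bo]) The algebra $R$ is two-sided Fréchet–Stein. The rule $M(U)=\mathcal D(U)\widehat\otimes_RM$ defines an equivalence between the abelian categories of co-admissible $R$-modules and co-admissible $\mathcal D_X$-modules.

**(F2)** ([ST, §3 and Lemma 8.4]) A co-admissible module is a Fréchet space, and module maps between co-admissible modules are continuous with closed image. Finitely presented modules and closed submodules of co-admissible modules are co-admissible. If $M$ is co-admissible, then so is the right module $\operatorname{Hom}_R(M,R)$, and its $n$-th level is $\operatorname{Hom}_{D_n}(M_n,D_n)$.

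**(F3)** ([AW1, §7]) For co-admissible $M$, the algebra $\operatorname{End}(M)=\varprojlim\operatorname{End}_{D_n}(M_n)$ is a Fréchet algebra. Let $\Theta$ be a co-admissible module over another Fréchet–Stein algebra, with a continuous homomorphism $R^{\mathrm{op}}\to\operatorname{End}(\Theta)$. Then $\Theta\widehat\otimes_RM$ is co-admissible, with levels $\Theta_n\otimes_{D_m}M_m$ for $m\gg n$. In particular, $\operatorname{End}(M)\to\operatorname{End}(\Theta\widehat\otimes_RM)$ is continuous.

**(F4)** ([AW2, Theorem B and §3]) The $\mathcal O_X$-coherent co-admissible modules are exactly the integrable connections. Tensoring with $\Omega^d_X$ is an equivalence from left to right co-admissible modules, called side-switching.

A *chart* is a connected smooth affinoid $U$ with functions $x_1,\dots,x_d$ whose differentials form a basis of $\Omega^1_U$. The supremum norm of $\mathcal O(U)$ is the maximum of the multiplicative norms $|\cdot|_y$, where $y$ runs over the finite Shilov boundary. These norms come from the localizations of $\mathcal O(U)^\circ$ at the primes minimal over $\pi$. So we may, and always do, rescale the $x_i$ so that the dual vector fields satisfy $|\partial_ia|_y\le|a|_y$.

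On a chart we take $\mathcal A=\mathcal O(U)^\circ$ and $\mathcal L=\bigoplus\mathcal A\partial_i$. Then $\mathcal D(U)$ consists of the series $\sum a_\alpha\partial^\alpha$ such that $\lambda^{|\alpha|}a_\alpha\to0$ for all $\lambda\in K$. By the Leibniz rule,
$$[D_n^\circ,D_n^\circ]\subset\pi^nD_n^\circ,\tag{1}$$
and for $n\ge1$ the formula
$$\Big|\sum a_\alpha\partial^\alpha\Big|_{y,n}=\max_\alpha|a_\alpha|_y\,|\pi|^{-n|\alpha|}\tag{2}$$
defines a multiplicative norm on $D_n$. Thus $D_n$ is a Noetherian domain. Restriction to a smaller chart is injective, so the operators on any connected smooth space form a domain.

The *rank* of a co-admissible $R$-module $M$ is the dimension of $\operatorname{Frac}(D_n)\otimes_{D_n}M(U)_n$, for a chart $U\subset X$. It is additive in exact sequences. It does not depend on $n$ or on the chart, because the relevant transition and restriction maps are injective maps of Noetherian domains and $X$ is connected.

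**Lemma 2.1.1.** *A co-admissible module $M$ of rank $r$ has a largest co-admissible submodule $M_{\mathrm{tors}}$ of rank zero. For each chart $U\subset X$, the module $(M/M_{\mathrm{tors}})(U)$ embeds in $\mathcal D(U)^r$.*

*Proof.* By (F2), there is a map $M(U)\to\mathcal D(U)^r$ which becomes bijective over $\operatorname{Frac}(D_n)$. Its kernel has rank zero. Since $\mathcal D(U)$ is a domain, the kernel contains every co-admissible submodule of rank zero. Localization is exact and preserves ranks, so the same description holds on smaller charts. Hence these kernels glue to a co-admissible subsheaf, and we apply (F1). ∎

We call $M$ *torsion-free* if $M_{\mathrm{tors}}=0$.

**Lemma 2.1.2.** *Let $M$ be torsion-free, let $0\ne h\in A$, and put $X_\varepsilon=\{|h|\ge\varepsilon\}$. For small $\varepsilon$, the map $M\to M(X_\varepsilon)$ is a topological embedding.*

*Proof.* Cover $X$ by finitely many charts $U_i$, and choose $\varepsilon$ so that $X_\varepsilon$ contains their Shilov boundaries. Each of the maps
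$$M\to\prod M(U_i)\to\prod\mathcal D(U_i)^r\to\prod\mathcal D(U_i\cap X_\varepsilon)^r$$
is a topological embedding. The composite factors through $M(X_\varepsilon)$. ∎

**Lemma 2.1.3.** *The only closed two-sided ideals of $R$ are $0$ and $R$.*

*Proof.* Let $J\ne0$ be such an ideal. It is a co-admissible left module, and $J(U)$ is the closure of $\mathcal D(U)J$. We can cover $X$ by Laurent domains $U=\{|h|\ge1\}$ which are disjoint unions of charts. By (1), for $s\in J(U)$ there is a convergent expansion
$$sh^{-1}=\sum_{j\ge0}h^{-j-1}\operatorname{ad}(h)^j(s).$$
As $R$ and $h^{-1}$ generate a dense subalgebra of $\mathcal D(U)$, the ideal $J(U)$ is two-sided. It is non-zero on each component of $U$.

The total symbol $\sum a_\alpha\partial^\alpha\mapsto\sum a_\alpha\xi^\alpha$ identifies $\mathcal D(U)$ with $\mathcal O(U\times\mathbb A^d)$. Left multiplication by $\mathcal O(U)$ and right multiplication by the $\partial_i$ show that $J(U)$ corresponds to a closed ideal. Commutators with the $x_i$ and $\partial_i$ show that this ideal is stable under all partial derivatives. So it has no zeros, and it is the unit ideal because $U\times\mathbb A^d$ is quasi-Stein. By (F1), $J=R$. ∎

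**Lemma 2.1.4.** *Let a finite group $H$ act on $Y$, and let $\Delta=H\ltimes S$. Let $\rho:E\to\Delta$ be a surjective homomorphism from a Fréchet algebra. Suppose that $\ker\rho$ is the image of a continuous linear map from a Fréchet space. Then $\rho$ is continuous and open.*

*Proof.* Let $\theta_1,\dots,\theta_l$ generate $\mathcal T(Y)$, so that $S/\sum S\theta_j=B$. For a classical point $y$, let $\epsilon_y$ be the projection of $\Delta$ onto
$$\Delta\big/\big(\mathfrak m_y\Delta+\textstyle\sum\Delta\theta_j\big)\cong\bigoplus_{h\in H}B/\mathfrak m_y.$$
Lift the $\theta_j$ and finitely many generators of $\mathfrak m_y$ to $E$. This exhibits $\ker(\epsilon_y\rho)$ as the continuous image of a Fréchet space. It has finite codimension, so it is closed by the open mapping theorem.

Hence $e\mapsto\epsilon_y(\rho(e)b)$ is continuous for all $y$ and all $b\in B$. Since $S$ acts faithfully on $B$, the continuous maps $\delta\mapsto\epsilon_y(\delta b)$ separate the points of $\Delta$. Thus $\rho$ has closed graph, and the closed graph and open mapping theorems apply. ∎

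### 2.2. Co-admissible bimodules

**Definition 2.2.1.** An $(R,S)$-bimodule is *co-admissible* if it is co-admissible over $R$ and over $S$, and its two canonical topologies agree.

For $X=Y$ these are the bimodules studied in [PV1, Section 7.1], where the next lemma also appears.

**Lemma 2.2.2.** *Let $P$ be a bimodule which is co-admissible on each side. Its two topologies agree if and only if $S^{\mathrm{op}}\to\operatorname{End}_R(P)$ is continuous.*

*Proof.* The norm of $\operatorname{End}_{D_n}(P_n)$ is given by evaluation on finitely many elements of $P$. This proves the direct implication.

Conversely, continuity implies that $S$ acts on $P_n$ through one of its Banach completions $S_m$. Then $P\to P_n$ factors through an $S_m$-linear map $P\otimes_SS_m\to P_n$, which is continuous as its source is finitely generated. So the $S$-topology is finer than the $R$-topology, and they agree by the open mapping theorem. ∎

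**Proposition 2.2.3.** *A co-admissible bimodule is torsion-free on both sides. In particular, it vanishes if it has rank zero over $R$.*

*Proof.* The $R$-module $P_{\mathrm{tors}}$ is a closed sub-bimodule, hence a co-admissible bimodule. So it suffices to treat the case where $P$ has rank zero over $R$.

Choose $p_1,\dots,p_l\in P$ generating $P\otimes_SS_m$ over $S_m$. Comparing ranks, the map $R\to P^l$ given by $s\mapsto(sp_i)$ has a non-zero kernel. So the annihilator of $P\otimes_SS_m$ in $R$ is a non-zero closed two-sided ideal. By Lemma 2.1.3, $P\otimes_SS_m=0$ for all $m$. ∎

We now check that the bimodules $P(Z,V)$ are co-admissible. The sheaf $V\otimes\mathcal D_Z$ is a $\mathcal D_Z$-bimodule under composition of operators. The map $\mathcal D_Z\otimes V\to V\otimes\mathcal D_Z$, $s\otimes v\mapsto s\circ v$, is given in a chart by
$$\partial^\alpha\otimes v\longmapsto\sum_{\beta\le\alpha}\binom\alpha\beta\nabla^{\alpha-\beta}(v)\otimes\partial^\beta.$$
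The $\nabla_i$ are commuting bounded operators, so this is an isomorphism. Its inverse is obtained by replacing $\nabla$ with $-\nabla$. Since $f$ and $g$ are finite étale, we get
$$P(Z,V)\cong R\otimes_AV(Z)\ \text{ over }R,\qquad P(Z,V)\cong V(Z)\otimes_BS\ \text{ over }S.\tag{3}$$
Thus $P(Z,V)$ is finitely generated and projective on both sides. Both topologies are that of $\Gamma(Z,V\otimes\mathcal D_Z)$.

## 3. A Cayley–Hamilton theorem

This chapter proves Theorem D. We first study quasi-nilpotent operators, then treat the polydisc, and finally reduce to that case by Noether normalization.

### 3.1. Quasi-nilpotent operators

**Definition 3.1.1.** A continuous $K$-linear operator $c$ on a Fréchet space $M$ is *quasi-nilpotent* if $\lambda^jc^jv\to0$ for all $v\in M$ and $\lambda\in K$.

By the Banach–Steinhaus theorem, this means that the family $(\lambda^jc^j)_j$ is equicontinuous for every $\lambda$. Hence a sum of commuting quasi-nilpotent operators is quasi-nilpotent.

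**Lemma 3.1.2.** *Let $M$ be a co-admissible $R$-module, and let $E\to\operatorname{End}(M)$ be a continuous homomorphism from an affinoid algebra. Let $C=A\widehat\otimes_KE$ act on $M$.*

(i) *The elements of $C$ which are quasi-nilpotent on $M$ form a radical ideal.*

(ii) *Let $c\in C$. Suppose that $\lambda^jc^jv\to0$ for all $\lambda$, and for all $v$ in a set generating a dense submodule of $M$. Then, for each chart $U\subset X$, the spectral radius of $c$ on $M(U)_n$ is $O(|\pi|^n)$. In particular, $c$ is quasi-nilpotent on $M(U)$ for every affinoid subdomain $U\subset X$.*

*Proof.* Every element of $C$ has a non-zero multiple whose powers are equicontinuous. This gives (i).

For (ii), choose a bounded open $K^\circ$-subalgebra $E_0\subset E$. Rescale $c$ so that it lies in the closure of $A^\circ\otimes E_0$. Choose $v_1,\dots,v_l$ in the given set which generate $M(U)_n$. Let $L\subset M(U)_n$ be the closed $D_n^\circ$-submodule generated by the elements
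$$w=\pi^{-nj}c^je(v_i),\qquad j\ge0,\ e\in E_0.$$
It is open and stable under $E_0$, and it is bounded by hypothesis. For such a $w$ and $s\in D_n^\circ$ we have $c(sw)=s(cw)+[c,s]w$. The first term lies in $\pi^nL$ by construction, and the second does by (1). So $cL\subset\pi^nL$. The last claim follows by covering $U$ with finitely many charts. ∎

**Lemma 3.1.3.** *Let $M$ be a torsion-free co-admissible module of rank $r$ on a chart $U$. Let $c_1,\dots,c_d$ be commuting $\mathcal O(U)$-linear quasi-nilpotent operators on $M$ with $[c_i,\partial_j]=\delta_{ij}$, and let $V=\bigcap\ker c_i$.*

(i) *Every element of $M$ is uniquely a sum $\sum\partial^\alpha v_\alpha$, with $v_\alpha\in V$ and $\lambda^{|\alpha|}v_\alpha\to0$ for all $\lambda\in K$.*

(ii) *$V$ is a finitely generated torsion-free $\mathcal O(U)$-module of rank at most $r$.*

*Proof.* The $\partial_j$ are bounded on each $M_n$, and $|\alpha!|^{-1}\le|p|^{-|\alpha|}$. So the series
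$$e=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial^\alpha c^\alpha$$
defines a continuous operator on $M$. The commutation relations give
$$c_ie=0,\qquad e\partial_i=0,\qquad e|_V=\mathrm{id},\qquad\sum_\alpha\frac1{\alpha!}\,\partial^\alpha e\,c^\alpha=\mathrm{id}.$$
This proves (i), with $v_\alpha=e(c^\alpha v)/\alpha!$.

By the uniqueness in (i), elements of $V$ which are independent over $\mathcal O(U)$ are independent over $\mathcal D(U)$. So $V$ has rank at most $r$. Embed $M$ in $\mathcal D(U)^r$. The coefficient maps $\mathcal D(U)^r\to\mathcal O(U)$ are $\mathcal O(U)$-linear and separate points. As $V$ has finite rank, finitely many of them embed $V$ in a finite free $\mathcal O(U)$-module. ∎

Since $V$ is closed in $M$, the open mapping theorem shows that its induced topology is its usual Banach topology.

### 3.2. The polydisc

Let $W=\mathcal D(\operatorname{Sp}K\langle z_1,\dots,z_d\rangle)$, with Banach completions $W_n$ and unit balls $W_n^\circ$ for $n\ge1$. By (1),
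$$\Lambda_n:=W_n^\circ/\pi^n=(K^\circ/\pi^n)[z,\eta],\qquad\eta_i=\pi^n\partial_i,$$
is a commutative polynomial ring. For $m\ge n$, the map $\Lambda_m\to\Lambda_n$ sends $\eta$ to $\pi^{m-n}\eta$.

The ring $W_n^\circ$ is $\pi$-adically complete and $\pi$-torsion-free, with reduction $k[z,\eta]$. So it is Noetherian, and every finitely generated $W_n^\circ$-module $L$ has a finite resolution by finite free modules.

For an endomorphism $u$ of $L$, lift $u$ to such a resolution. Let $\operatorname{tr}(u|L)\in\Lambda_n$ be the alternating sum of the traces of the lifts. This is the image in $\Lambda_n$ of the Hattori–Stallings trace in $\operatorname{HH}_0(W_n^\circ)$. It is independent of the choices and additive in short exact sequences [Ba].

We call an endomorphism of a co-admissible module $M$ *power-bounded* if it is power-bounded on each $M_n$.

**Lemma 3.2.1.** *Let $u$ be a power-bounded endomorphism of a co-admissible $W$-module $M$. There is an element $\tau(u)\in K^\circ\langle z\rangle$ such that*
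$$\operatorname{tr}(u|L)\equiv\tau(u)\pmod{\pi^n}$$
*for every $n$ and every finitely generated $u$-stable $W_n^\circ$-lattice $L\subset M_n$.*

*Proof.* We first show that the trace vanishes on modules killed by a power of $\pi$. By additivity we reduce to modules killed by $\pi$, and then to free $k[z,\eta]$-modules. These have a resolution $(W_n^\circ)^l\xrightarrow{\pi}(W_n^\circ)^l$. An endomorphism lifts to the same matrix on both terms, so its trace is zero.

Stable lattices exist: if $L_0$ is any lattice, then $\sum_ju^jL_0$ is bounded and hence finitely generated. By the previous paragraph, $\tau_n:=\operatorname{tr}(u|L)$ does not depend on the stable lattice $L\subset M_n$.

Let $m\ge n$, and let $F$ be a finite free resolution of a stable lattice in $M_m$. Since $W_m\to W_n$ is flat, the higher homology of $W_n^\circ\otimes_{W_m^\circ}F$ is killed by a power of $\pi$. Its zeroth homology, modulo $\pi$-power torsion, is a stable lattice in $M_n$. By additivity, $\tau_m$ maps to $\tau_n$.

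Taking $m=2n$ shows that $\tau_n\in(K^\circ/\pi^n)[z]$. We set $\tau(u)=\varprojlim\tau_n$. ∎

**Proposition 3.2.2.** *Let $u$ be a power-bounded endomorphism of a torsion-free co-admissible $W$-module $M$ of rank $r$. There is a monic $\chi\in K^\circ\langle z\rangle[t]$ of degree $r$ such that $\chi(u)$ is quasi-nilpotent on $M$.*

*Proof.* Let $\chi\in K\langle z\rangle[t]$ be the monic polynomial of degree $r$ whose first $r$ power sums are $\tau(u),\dots,\tau(u^r)$. By Newton's identities, the coefficients of $r!\,\chi$ are integral polynomials in these power sums.

Fix $n$ and a stable lattice $L_0\subset M_n$. Let $\ell_1,\dots,\ell_s$ generate the right module $\operatorname{Hom}(L_0,W_n^\circ)$, and put
$$L=\{v\in M_n:\ell_i(v)\in W_n^\circ\text{ for all }i\}.$$
Since $M_n$ embeds in $W_n^r$, the $\ell_i$ embed $L$ in $(W_n^\circ)^s$. So $L$ is a finitely generated lattice. It is $u$-stable because each $\ell_i\circ u$ lies in $\operatorname{Hom}(L_0,W_n^\circ)$. By construction, $\bar L=L/\pi^nL$ embeds in $\Lambda_n^s$.

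Let $\Lambda'$ be the localization of $\Lambda_n$ at the prime $(\pi)$. It is an Artinian local ring containing $\Lambda_n$, so $\bar L$ embeds in $\bar L'=\Lambda'\otimes\bar L$. As $L$ has no $\pi$-torsion, a finite free resolution of $L$ induces one of $\bar L'$. A module of finite projective dimension over an Artinian local ring is free. Hence $\bar L'$ is free of rank $r$, and the trace of $u^j$ on it is $\tau(u^j)$.

It follows that $r!\,\chi$ reduces to $r!$ times the characteristic polynomial of $u$ on $\bar L'$. For large $n$, this shows that the coefficients of $\chi$ have Gauss norm at most $1$. For every $n$, the usual Cayley–Hamilton theorem gives
$$r!\,\chi(u)L\subset\pi^nL.$$
So the spectral radius of $\chi(u)$ on $M_n$ is at most $|\pi^n/r!|$, which tends to zero. ∎

### 3.3. The general case

**Theorem 3.3.1.** *Let $u$ be a power-bounded endomorphism of a torsion-free co-admissible $R$-module $M$. There is a monic $\chi\in A^\circ[t]$ such that $\chi(u)$ is quasi-nilpotent on $M$.*

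*Proof.* By side-switching we may assume that $M$ is a right module. Choose a Noether normalization $K\langle z\rangle\subset A$, and choose $0\ne h\in A$ such that it is étale where $h\ne0$. Take $\varepsilon$ as in Lemma 2.1.2.

The transfer module $\Theta=A\otimes_{K\langle z\rangle}W$ is a finitely generated projective right $W$-module. Vector fields on $X$ act on it by
$$\theta(a\otimes w)=\theta(a)\otimes w+\sum_ia\,\theta(z_i)\otimes\partial_iw.$$
For $m\gg n$, both $\mathcal A$ and $\pi^m\mathcal L$ preserve the image of $A^\circ\otimes W_n^\circ$ in $\Theta_n$. So this action extends to a continuous homomorphism $R\to\operatorname{End}_W(\Theta)$.

Let $M'$ be the quotient of $M\widehat\otimes_R\Theta$ by its torsion. It is a torsion-free co-admissible $W$-module, and $u$ is power-bounded on it by (F3). By Proposition 3.2.2, $\chi(u)$ is quasi-nilpotent on $M'$ for some monic $\chi\in K^\circ\langle z\rangle[t]$. The map $\iota:M\to M'$, $v\mapsto v\otimes1$, commutes with $u$ and with $K\langle z\rangle$. So it suffices to show that $\iota$ is a topological embedding.

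The $z_i$ are étale coordinates on $X_\varepsilon$, so there is a continuous $(R,W)$-linear map $\Theta\to\mathcal D(X_\varepsilon)$. It induces a continuous $W$-linear map $M\widehat\otimes_R\Theta\to M(X_\varepsilon)$. Every torsion element of the source is killed by a non-zero element of $W$. The target has no such elements, since on charts it embeds in free modules over domains containing $W$. So the map factors through $M'$. Its composite with $\iota$ is the topological embedding of Lemma 2.1.2, and therefore $\iota$ is one too. ∎

## 4. Classification of co-admissible bimodules

Fix a non-zero co-admissible $(R,S)$-bimodule $P$. We construct its support in $X\times Y$, describe $P$ over a dense open subset of $X$, and then extend this description to all of $X$.

### 4.1. The support

The algebra $C=A\widehat\otimes_KB$ acts on $P$ by $(a\otimes b)p=apb$. Let $\mathfrak z\subset C$ be the radical ideal of elements which are quasi-nilpotent on $P$. We call $Z_0=\operatorname{Sp}(C/\mathfrak z)$ the *support* of $P$.

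**Proposition 4.1.1.** *Both projections $Z_0\to X$ and $Z_0\to Y$ are finite and surjective. In particular, $\dim Y=d$.*

*Proof.* Choose power-bounded affinoid generators $b_1,\dots,b_l$ of $B$. By Proposition 2.2.3 and Theorem 3.3.1, there are monic $\chi_i\in A^\circ[t]$ with $\chi_i(b_i)\in\mathfrak z$. So $C/\mathfrak z$ is a quotient of $A\langle t_1,\dots,t_l\rangle/(\chi_i(t_i))$, which is finite over $A$.

For a chart $U$, the module $P(U)$ is a non-zero submodule of a free module. By (2), no non-zero function on $X$ is quasi-nilpotent on it. So $\mathfrak z\cap A=0$ by Lemma 3.1.2, and $Z_0\to X$ is surjective. The argument for $Y$ is symmetric. ∎

As $Z_0$ is reduced and $K$ has characteristic zero, the locus where one of the projections fails to be étale has dimension less than $d$. So we may fix $0\ne h\in A$ such that the preimage $Z^*\subset Z_0$ of $X^*=\{h\ne0\}$ is étale over both $X$ and $Y$. We denote the projections by $f$ and $g$, and write $Z_U=f^{-1}(U)$.

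### 4.2. The generic structure

**Proposition 4.2.1.** *There is an integrable connection $V^*$ on $Z^*$ with the following properties.*

(i) *For each affinoid $U\subset X^*$, the module $V^*(Z_U)$ is the part of $P(U)$ killed by $\mathfrak z$. There is an isomorphism of $(\mathcal D(U),S)$-bimodules $P(U)\cong\Gamma(Z_U,V^*\otimes\mathcal D)$, compatible with restriction.*

(ii) *The support of $V^*$ is Zariski dense in $Z_0$.*

*Proof.* Let $U\subset X^*$ be a chart. The étale map $f\times g:Z_U\times Z_U\to U\times Y$ has a section over the closed subspace $Z_U\subset U\times Y$, namely the diagonal. Let $T\subset U\times Y$ be the tube on which a fixed finite set of generators of $\mathfrak z$ has absolute value at most $\varepsilon$. By Hensel's lemma, for small $\varepsilon$ the section extends to
$$(p_1,p_2):T\to Z_U\times Z_U.$$
The $x_i$ are étale coordinates on $Z_U$. So, after shrinking $\varepsilon$, the functions $c_i=p_2^*x_i-p_1^*x_i$ generate the ideal $\mathfrak z\mathcal O(T)$.

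By Lemma 3.1.2(ii), the action of $\mathcal O(U\times Y)$ on $P(U)_n$ extends to $\mathcal O(T)$ for large $n$. So $\mathcal O(T)$ acts on $P(U)$, and the $c_i$ are quasi-nilpotent. For $c\in\mathcal O(T)$, $v\in P(U)$ and $\theta\in\mathcal T(Y)$ we have
$$\partial_j(cv)=c(\partial_jv)+\partial_j(c)v,\qquad(cv)\theta=c(v\theta)-\theta(c)v.$$
Indeed, these identities hold on the dense subalgebra $\mathcal O(U)\otimes B$.

The $\partial_j$ kill $p_2^*\mathcal O(Z_U)$, and $\mathcal T(Y)$ kills $p_1^*\mathcal O(Z_U)$. Let $\mathcal O(Z_U)$ act on the left through $p_1$ and on the right through $p_2$. The identities above then make $P(U)$ a bimodule over the ring of finite order operators on $Z_U$.

Now $c_iv=vx_i-x_iv$, so $[c_i,\partial_j]=\delta_{ij}$ and Lemma 3.1.3 applies. The module $V=\bigcap\ker c_i$ is the part of $P(U)$ killed by $\mathfrak z$. Equivalently, it is the centralizer of $\mathcal O(Z_U)$. It is finitely generated, and the formula
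$$\nabla_\zeta v=\zeta v-v\zeta,\qquad\zeta\in\mathcal T(Z_U),$$
defines an integrable connection on it. In particular $V$ is projective.

By Lemma 3.1.3(i), the map $\mathcal D(U)\otimes_{\mathcal O(U)}V\to P(U)$ is bijective. This identifies $P(U)$ with $\Gamma(Z_U,V\otimes\mathcal D)$ as a left module. By the definition of $\nabla$, the identification respects the right actions of $B$ and $\mathcal T(Y)$. By continuity it respects that of $S$. The uniqueness in Lemma 3.1.3(i) shows that $V$ commutes with restriction to smaller charts. Gluing gives (i).

Suppose that $c\in C$ vanishes on the support of $V^*$. Then $c$ kills a generating set of $P(X_\varepsilon)$, where $X_\varepsilon=\{|h|\ge\varepsilon\}$. So $c$ is quasi-nilpotent on $P(X_\varepsilon)$ by Lemma 3.1.2, and on $P$ by Lemma 2.1.2. Thus $c\in\mathfrak z$, which proves (ii). ∎

### 4.3. Extension across the branch locus

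**Lemma 4.3.1.** *A co-admissible $R$-module $N$ which is a Banach space is finitely generated over $A$.*

*Proof.* For large $n$, the map $N\to N_n$ is a topological embedding with dense image, hence bijective. Fix such an $n$, and choose generators $v_i$ of $N$ over $D_{n+1}$. The lattices $L=\sum D_{n+1}^\circ v_i$ and $L'=\sum D_n^\circ v_i$ are bounded and open, so $\pi^cL'\subset L$ for some $c\ge0$.

Let $F$ be the finitely generated $\mathcal A$-module spanned by the products of at most $c$ elements of $\pi^{n+1}\mathcal L$. The image of $D_{n+1}^\circ$ in $D_n$ lies in $F+\pi^{c+1}D_n^\circ$. Hence $L=\sum Fv_i+\pi L$. As $\mathcal A$ is complete and $L$ is separated, $L=\sum Fv_i$. ∎

**Lemma 4.3.2.** *Let $V$ be an integrable connection on a smooth space $Z$. Every horizontal section of $V$ on the complement of a nowhere dense analytic subset $\Sigma$ extends to $Z$.*

*Proof.* Sections of vector bundles extend across analytic subsets of codimension at least two [Lü]. So we may assume that $\Sigma$ is a smooth divisor. By Kiehl's tubular neighbourhood theorem [Ki], we may assume that $Z=\Sigma\times\operatorname{Sp}K\langle t\rangle$, with $\Sigma$ affinoid and $V$ free over $\mathcal O_Z$.

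Expand the section as a Laurent series $\sum s_jt^j$. On the fibre over a classical point of $\Sigma$, the connection has a basis of horizontal sections near $t=0$, so the section is regular there. Thus, for $j<0$, the coefficient $s_j$ vanishes at every classical point. ∎

Let $Z$ be the normalization of $Z_0$. It contains $Z^*$, and we still write $f$ and $g$ for its projections.

**Proposition 4.3.3.** *The space $Z$ is an étale correspondence, and $V^*$ extends to an integrable connection $V$ on $Z$. Moreover, each $p\in P$, viewed as an operator $\mathcal O_{Z^*}\to V^*$, maps $g^*B$ into $V(Z)$.*

*Proof.* Let $\theta_1,\dots,\theta_l$ generate $\mathcal T(Y)$, and consider the co-admissible $R$-module
$$N=P\otimes_SB=P\big/\textstyle\sum P\theta_j.$$
For large $m$, the Banach space $B$ is an $S_m$-module, so $N=(P\otimes_SS_m)\otimes_{S_m}B$. If $p_1,\dots,p_s\in P$ generate $P\otimes_SS_m$, then $(b_i)\mapsto\sum p_ib_i$ gives a continuous surjection $B^s\to N$. So $N$ is a Banach space. By Lemma 4.3.1 and (F4), it is an integrable connection on $X$. By Proposition 4.2.1, evaluating operators on the function $1$ gives
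$$N|_{X^*}\cong f_*V^*.\tag{4}$$

We show that $f$ is étale above a given classical point $x\in X$. We may check this after a finite extension of $K$. So assume that $x$ is rational, and choose a polydisc $U$ around $x$ on which $N$ has a basis of horizontal sections.

Let $Z_i$ be the connected components of $Z_U$. They are normal, so the spaces $Z_i\cap Z^*$ are connected [Co]. Enlarging $K$ again, we may assume that each of these spaces has a rational point. Let $m_i$ be the degree of $Z_i\to U$, and let $r_i$ be the rank of $V^*$ on $Z_i\cap Z^*$. Both are positive by Proposition 4.2.1(ii).

A horizontal section on a connected space is determined by its value at one point. So $V^*$ has at most $\sum r_i$ independent horizontal sections over $Z_U\cap Z^*$. By (4), it has at least $\operatorname{rank}N=\sum m_ir_i$ of them. Hence $m_i=1$ for all $i$. Each $Z_i\to U$ is then finite and birational with normal target, so it is an isomorphism. Thus $f$ is étale.

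Side-switching on both sides turns $P$ into the co-admissible $(S,R)$-bimodule $\Omega_X^d\otimes_AP\otimes_B(\Omega_Y^d)^{-1}$, which has the same support. Applying the argument above to it shows that $g$ is étale.

On $Z^*$, the connection $V^*$ is a direct summand of $f^*f_*V^*\cong f^*N$. The corresponding horizontal idempotent extends to $Z$ by Lemma 4.3.2. Let $V$ be its image. By the same lemma, (4) extends to an isomorphism $N\cong f_*V$. The value of the operator $p$ on $g^*b$ is the class of $pb$ in $N$, so it lies in $V(Z)$. ∎

**Theorem 4.3.4.** *Let $X$ and $Y$ be connected smooth affinoids.*

(i) *Every co-admissible $(R,S)$-bimodule is isomorphic to some $P(Z,V)$, where $Z$ is an étale correspondence and $V$ is an integrable connection with full support.*

(ii) *For such a pair, the support of $P(Z,V)$ is the image of $Z$, and $V(Z)$ is the part of $P(Z,V)$ killed by $\mathfrak z$.*

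(iii) *For connected $Z$, the functor $P(Z,-)$ is fully faithful. There are no non-zero maps between bimodules attached to non-isomorphic connected correspondences.*

*Proof.* For (i), take $Z$ and $V$ from Proposition 4.3.3. As $g$ is étale, $Z$ is covered by charts $Z'$ whose coordinates $y_1,\dots,y_d$ come from $B$. On $Z'\cap Z^*$, write a given $p\in P$ as $\sum v_\alpha\partial^\alpha$. For every $\alpha$, the section
$$p(y^\alpha)=\alpha!\,v_\alpha+\sum_{\beta<\alpha}v_\beta\,\partial^\beta(y^\alpha)$$
extends to $Z'$. By induction, every $v_\alpha$ extends to $Z'$.

For small $\varepsilon$, the affinoid $Z'\cap\{|h|\ge\varepsilon\}$ contains the Shilov boundary of $Z'$. So the convergence condition on the $v_\alpha$ holds on $Z'$. We obtain a bimodule map $P\to P(Z,V)$ which is an isomorphism over $X^*$. Its kernel and cokernel are co-admissible bimodules of rank zero, so they vanish by Proposition 2.2.3.

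For (ii), an element $c\in C$ acts on $V(Z)\subset P(Z,V)$ through its restriction to $Z$. If $c$ is quasi-nilpotent, this restriction must vanish. Conversely, if it vanishes, then $c$ kills a generating set and is quasi-nilpotent by Lemma 3.1.2. This identifies the support. Over $X^*$, the uniqueness in Lemma 3.1.3(i) shows that $V$ is the whole part killed by $\mathfrak z$. An operator which has order zero on $Z^*$ has order zero on $Z$, so (ii) follows.

For (iii), a bimodule map $P(Z,V)\to P(Z,V')$ restricts by (ii) to a map $V(Z)\to V'(Z)$, which determines it by (3). This restriction is $\mathcal O_Z$-linear and horizontal over $Z^*$, by the construction in Proposition 4.2.1. So it has the same properties over $Z$.

Finally, let $Z$ and $Z'$ be connected and non-isomorphic. The image of a map $P(Z,V)\to P(Z',V')$ has support in the intersection of their images in $X\times Y$. This intersection has dimension less than $d$, so the map is zero by Proposition 4.1.1. ∎

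**Corollary 4.3.5.** *On any smooth separated rigid space, the functor $V\mapsto V\otimes\mathcal D$ is an equivalence from integrable connections to the co-admissible diagonal bimodules of [PV1].*

*Proof.* On a small connected affinoid, the sections of a diagonal bimodule form a co-admissible bimodule. By definition, every element of the ideal of the diagonal acts topologically nilpotently on each section. As this ideal is stable under scalars, it is contained in $\mathfrak z$. So Theorem 4.3.4 applies with $Z$ equal to the diagonal. The resulting local connections are canonical by (ii), and they glue. ∎

## 5. Reconstruction theorems

We now apply the classification to equivalences of categories. No continuity is assumed in Sections 5.1 and 5.2, since Lemma 2.1.4 provides it.

### 5.1. Affinoid spaces

Call a bimodule *standard* if it is isomorphic to $P(Z,V)$, where $f$ and $g$ are isomorphisms and $V$ has rank one. Such a bimodule is invertible. By (3), it acts on co-admissible modules by $M\mapsto f_*(V\otimes g^*M)$.

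**Lemma 5.1.1.** *A co-admissible bimodule $P$ such that $S^{\mathrm{op}}\to\operatorname{End}_R(P)$ is bijective is standard.*

*Proof.* Write $P=P(Z,V)$. By (3), the domain $\operatorname{End}_R(P)$ contains $\operatorname{End}_A(V(Z))$. So $V(Z)$ has rank one over $A$. Hence $f$ is an isomorphism and $V$ has rank one.

Right multiplication gives injective maps $S\to\mathcal D(Z)\to\operatorname{End}_R(P)^{\mathrm{op}}$ with bijective composite. Thus $S=\mathcal D(Z)=\mathcal O(Z)\otimes_BS$, and $g$ has degree one. ∎

Recall Rickard's theorem [Ri]. Two $K$-algebras $R$ and $S$ have equivalent derived categories if and only if there is a two-sided tilting complex of $(R,S)$-bimodules. Such a complex $F$ is perfect on both sides and satisfies $\operatorname{RHom}_R(F,F)=S^{\mathrm{op}}$. For $R=S$, the isomorphism classes of these complexes form the group $\operatorname{DPic}(R)$.

**Theorem 5.1.2.** (i) *Every equivalence $\Phi$ from co-admissible $S$-modules to co-admissible $R$-modules is isomorphic to $P\otimes_S-$ for a standard bimodule $P$.*

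(ii) *Every two-sided tilting complex of $(R,S)$-bimodules is a shift of a standard bimodule.*

(iii) *$\operatorname{DPic}(R)\cong\mathbb Z\times(\operatorname{Pic}^\nabla(X)\rtimes\operatorname{Aut}(X))$.*

*Proof.* For (i), let $P=\Phi(S)$, so that $\operatorname{End}_R(P)=S^{\mathrm{op}}$. As a right $S$-module,
$$P=\operatorname{Hom}_R(R,P)\cong\operatorname{Hom}_S(\Phi^{-1}R,S),$$
and this is co-admissible by (F2). By Lemmas 2.1.4 and 2.2.2, $P$ is a co-admissible bimodule. So it is standard by Lemma 5.1.1. There are natural isomorphisms $\operatorname{Hom}_R(P,\Phi M)\cong\operatorname{Hom}_S(S,M)=M$. As $P$ is invertible, they give $\Phi M\cong P\otimes_SM$.

For (ii), the cohomology bimodules $H^i$ of a two-sided tilting complex $F$ are co-admissible on each side. Represent $F$ by a bounded complex of finitely generated projective $R$-modules, and let $E$ be its Fréchet algebra of chain endomorphisms. The kernel of the surjection $E\to S^{\mathrm{op}}$ is the image of the Fréchet space of homotopies. So this surjection is open by Lemma 2.1.4, and the maps $S^{\mathrm{op}}\to\operatorname{End}_R(H^i)$ are continuous.

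Thus each $H^i$ is a co-admissible bimodule. By Theorem 4.3.4 and (3), it is induced from a vector bundle on $X$. In particular it is projective, so $F\cong\bigoplus H^i[-i]$ over $R$. There is a non-zero $R$-linear map between any two non-zero $H^i$. Since $\operatorname{RHom}_R(F,F)$ is concentrated in degree zero, only one $H^i$ is non-zero. Lemma 5.1.1 applies to it.

By Theorem 4.3.4(iii), a standard bimodule determines its automorphism and its line bundle with connection. So (iii) follows from (ii). ∎

### 5.2. Skew group algebras

Let finite groups $G$ and $H$ act faithfully on $X$ and $Y$. An isomorphism $[X/G]\cong[Y/H]$ amounts to a $(G\times H)$-space $Z$ with equivariant maps to $X$ and $Y$, such that $Z\to X$ is an $H$-torsor and $Z\to Y$ is a $G$-torsor.

**Theorem 5.2.1.** *The algebras $G\ltimes R$ and $H\ltimes S$ are Morita equivalent if and only if $[X/G]\cong[Y/H]$.*

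*Proof.* Let $e=|H|^{-1}\sum_{h\in H}h$. Given $Z$ as above, $e$ generates the unit ideal of $H\ltimes\mathcal O(Z)$ by Galois theory. So it is a full idempotent of $(G\times H)\ltimes\mathcal D(Z)$, with corner algebra $G\ltimes R$. By symmetry, $G\ltimes R$ and $H\ltimes S$ are Morita equivalent.

Conversely, let $P$ be an invertible $(G\ltimes R,H\ltimes S)$-bimodule. It is finitely generated and projective over $R$ and over $S$. Lemma 2.1.4 shows that the isomorphism $\operatorname{End}_{G\ltimes R}(P)^{\mathrm{op}}\cong H\ltimes S$ is topological. So $P$ is a co-admissible $(R,S)$-bimodule, say $P=P(Z,V)$ with $V$ of full support.

The group $G\times H$ preserves $\mathfrak z$. By Theorem 4.3.4(ii), it acts on $Z$, and it acts semilinearly on $V(Z)\subset P$. The group $H$ acts on $Z$ over $X$. This action is generically free, since each component of $Z$ dominates $Y$. Hence $|H|$ divides $\deg f$, and Galois descent gives
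$$\operatorname{rank}_AV(Z)=a\,|H|,\qquad\text{where }a=\operatorname{rank}_AV(Z)e.$$

Now $Pe=R\otimes_AV(Z)e$, and $\operatorname{End}_{G\ltimes R}(Pe)^{\mathrm{op}}\cong S^H$ is a domain. This endomorphism ring contains $\operatorname{End}_{G\ltimes A}(V(Z)e)$, which is an order in the algebra of $a\times a$ matrices over $\operatorname{Frac}(A)^G$. So $a=1$ and $\deg f=|H|$.

The map $H\times Z\to Z\times_XZ$ is then a map of finite étale covers of $X$ which is generically an isomorphism. So $f$ is an $H$-torsor. By symmetry, $g$ is a $G$-torsor. ∎

### 5.3. Quasi-Stein spaces

On a quasi-Stein space, functions need not be bounded, so Theorem 3.3.1 does not apply to them directly. In rank one, we can obtain boundedness from invertibility.

Let $U$ be a chart, and let $M\subset\mathcal D(U)$ be a non-zero closed left ideal. As $M$ has rank one, any two non-zero elements of $M$ have a common non-zero left multiple. So, for $u\in\operatorname{End}(M)$, the number
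$$|u|_{y,n}:=|u(v)|_{y,n}\big/|v|_{y,n}$$
does not depend on $0\ne v\in M$. It defines a multiplicative norm on $\operatorname{End}(M)$.

**Lemma 5.3.1.** (i) *The number $|u|_{y,n}$ is non-decreasing in $n$. If $u$ is invertible, it is independent of $n$.*

(ii) *The numbers $|u|_{y,n}$ are bounded if and only if $u-a$ is quasi-nilpotent for some $a\in\mathcal O(U)$. In that case $a$ is unique, and $|u|_{y,n}=|a|_y$ for all $y$ and $n$.*

We call $a$ the *symbol* of $u$.

*Proof.* Let $\mu\in(0,1]$ be the supremum of $|v|_{y,n}/|v|_{y,n+1}$ over $0\ne v\in M$. For $u\ne0$, replacing $v$ by $u(v)$ gives $\mu\,|u|_{y,n}/|u|_{y,n+1}\le\mu$. This proves monotonicity, and applying it also to $u^{-1}$ completes (i).

If $u-a$ is quasi-nilpotent, the binomial expansions of $u^jv$ and $a^jv$ give $|u|_{y,n}=|a|_y$. Taking $u=0$ shows that a quasi-nilpotent function is zero, so $a$ is unique.

Conversely, suppose that the norms are bounded. After rescaling, $u$ is power-bounded. Let $\chi_0\in\mathcal O(U)^\circ[t]$ be the square-free part of the polynomial from Theorem 3.3.1. Then $\chi_0(u)$ is quasi-nilpotent.

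Let $U'$ be a chart on which the discriminant of $\chi_0$ is invertible. Choose a connected finite Galois cover $U''\to U'$ on which $\chi_0=\prod(t-a_j)$. The module $M''=\mathcal O(U'')\otimes_{\mathcal O(U')}M(U')$ is torsion-free of rank one over $\mathcal D(U'')$, so it is indecomposable.

By Lemma 3.1.2, the functions on the tube $\{|\chi_0|\le\varepsilon\}\subset U''\times\operatorname{Sp}K\langle t\rangle$ act on $M''$. For small $\varepsilon$, this tube is a disjoint union of tubes around the graphs of the $a_j$. The corresponding idempotents commute with $\mathcal D(U'')$, so one of them acts as the identity. For that index $j$, the operator $u-a_j$ is quasi-nilpotent.

By uniqueness, $a_j$ descends to $U'$, and these functions glue to a bounded function on the complement of the discriminant locus. It extends to some $a\in\mathcal O(U)$ by the Riemann extension theorem [Lü]. By Lemma 2.1.2, $u-a$ is quasi-nilpotent on $M$. ∎

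For quasi-Stein spaces $X$ and $Y$, we call $\mathcal D(X)$ and $\mathcal D(Y)$ *topologically Morita equivalent* if there is an invertible bimodule whose Fréchet topologies as a finitely generated projective left module and right module agree.

**Theorem 5.3.2.** *Let $X$ and $Y$ be connected smooth quasi-Stein spaces, each admitting a generically étale map to a split torus. If $\mathcal D(X)$ and $\mathcal D(Y)$ are topologically Morita equivalent, then $X\cong Y$.*

*Proof.* Let $R=\mathcal D(X)$ and $S=\mathcal D(Y)$, and let $P$ be the invertible bimodule. Choose a non-zero $R$-linear map $\ell:P\to R$. If $\ell(v)=0$ for some $v\ne0$, then $w\mapsto\ell(w)v$ is a non-zero nilpotent element of the domain $\operatorname{End}_R(P)=S^{\mathrm{op}}$. So $\ell$ is injective.

Put $P(U)=\mathcal D(U)\otimes_RP$. The kernels of the maps $P(U)\to\mathcal D(U)$ form a co-admissible sheaf with no non-zero global sections. Its restriction maps along a quasi-Stein exhaustion have dense image, so it vanishes by the Mittag-Leffler theorem. Thus each $P(U)$ is a non-zero closed left ideal, and Lemma 5.3.1 applies on every chart. By Lemma 3.1.2, symbols are compatible with restriction, sums and products.

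Let $e=\dim Y$, and choose $u_1,\dots,u_e\in\mathcal O(Y)^\times$ with $du_1\wedge\dots\wedge du_e\ne0$. By Lemma 5.3.1, they have symbols $a_1,\dots,a_e\in\mathcal O(X)$. We claim that $da_1\wedge\dots\wedge da_e\ne0$.

Suppose not. After renumbering, $a_e$ is a convergent power series in the other $a_i$ on some small polydisc $U\subset X$, defined over a finite extension $K'$ of $K$. So there are polynomials $F_j$ over $K'$ with $a_e-F_j(a_1,\dots,a_{e-1})\to0$ on $U$. By Lemma 5.3.1(ii), the endomorphisms $w_j=u_e-F_j(u_1,\dots,u_{e-1})$ of $P(U)$ satisfy $|w_j|_{y,1}\to0$. Choose $\theta\in\mathcal T(Y)$ which kills $u_1,\dots,u_{e-1}$ but not $u_e$. The commutator of $\theta$ and $w_j$ is $\pm\theta(u_e)$, so
$$0<|\theta(u_e)|_{y,1}\le|\theta|_{y,1}\,|w_j|_{y,1}\longrightarrow0.$$
This contradiction proves the claim. In particular $\dim Y\le\dim X$, and equality holds by symmetry.

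Next we show that every $b\in\mathcal O(Y)$ has a symbol. Let $U\subset X$ be a chart, and let $y$ be a point of its Shilov boundary. Let $J=\det(\partial_ja_i)$. For small $\varepsilon$, the point $y$ lies in a connected component $U'$ of $\{|J|\ge\varepsilon\}$, and the norms $|\cdot|_{y,n}$ extend to $\mathcal D(U')$.

The $a_i$ are étale coordinates on $U'$, so Lemma 3.1.3 applies to $P(U')$ with $c_i=u_i-a_i$. The common kernel of the $c_i$ has rank one over $\mathcal O(U')$, and it is preserved by $b$. For a non-zero element $v$ of it, we therefore have $\alpha vb=\beta v$ with $\alpha,\beta\in\mathcal O(U')$ and $\alpha\ne0$. So $|b|_{y,n}=|\beta|_y/|\alpha|_y$ is independent of $n$, and Lemma 5.3.1(ii) applies.

Taking symbols gives a homomorphism $\varphi:\mathcal O(Y)\to\mathcal O(X)$ such that $b-\varphi(b)$ is quasi-nilpotent on $P$ for all $b$. It is continuous, since $|\varphi(b)|_y=|b|_{y,1}$. By symmetry there is a continuous homomorphism $\psi:\mathcal O(X)\to\mathcal O(Y)$ with the analogous property.

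The function $b-\psi\varphi(b)$ is then quasi-nilpotent on $P$. It is therefore quasi-nilpotent on the right module $S$, which is a direct summand of a finite sum of copies of $P$. So $\psi\varphi(b)=b$, and likewise $\varphi\psi=\mathrm{id}$. Thus $\mathcal O(X)\cong\mathcal O(Y)$ as Fréchet algebras. As both spaces are quasi-Stein, $X\cong Y$. ∎
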